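\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\uk}{\underline{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\title{Kumar's criterion modulo $p$ in the presence of torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for an attractive fixed point of a $T$-variety to be $p$-smooth which makes no assumption on torsion in equivariant cohomology. When the point is rationally smooth and has a $p$-smooth punctured neighbourhood, we compute all $p$-local cohomology groups of its link from equivariant multiplicities and the fixed loci of subtori of codimension one. This extends theorems of Juteau--Williamson and Gui--Guo--Lin.
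\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible complex variety of dimension $n>0$, and fix a prime $p$. One calls $X$ \emph{$p$-smooth} if its local cohomology with coefficients in $\F_p$ is, at every point, that of $\C^n$. Coefficients in $\Z$ and $\Q$ lead to \emph{$\Z$-smooth} and \emph{rationally smooth} varieties.

Suppose from now on that $X$ is affine and that a torus $T$ acts on it with an attractive fixed point $x$. Put $U=X\setminus\{x\}$, and write $\tau_p(U)$ for the order of the $p$-primary torsion subgroup of $H^\bullet(U;\Z)$. If $X$ is rationally smooth and $U$ is $p$-smooth, then $X$ is $p$-smooth exactly when $\tau_p(U)=1$. One would like to read this off from the equivariant multiplicity $e_xX$, a rational function in the characters of $T$ which is usually easy to compute.

Kumar \cite{Kumar} showed that equivariant multiplicities detect the smooth and rationally smooth points of Schubert varieties. Arabia \cite{Arabia} extended this to varieties with finitely many one-dimensional orbits, and Brion \cite{Br98,Br99} to all attractive fixed points. A version modulo $p$ was found by Juteau and Williamson \cite[Theorems 1.1 and 6.1]{JW}. Assume that $X$ is rationally smooth, so that the reduced numerator $f_x$ of $e_xX$ is an integer, that $U$ is $p$-smooth, and that
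\begin{equation}\label{eq:TF}
H_T^\bullet(U;\Z)\text{ has no $p$-torsion.}
\end{equation}
They prove that $X$ is then $p$-smooth if and only if $p\nmid f_x$. Under the same assumptions Gui, Guo and Lin \cite{GGL} recently proved that $\tau_p(U)=p^{v_p(f_x)}$, as conjectured in \cite{JW}, and that this torsion lies in even degrees and is cyclic in each.

Condition \eqref{eq:TF} has no counterpart in the rational theory. For Schubert varieties it was established by Fiebig and Williamson \cite{FW} using parity sheaves. In general it can fail, and so can both conclusions, already for Kleinian singularities.

The purpose of this paper is to dispense with \eqref{eq:TF}. Let $T_1,\dots,T_m$ be the subtori of codimension one which fix a point of $U$, and put
\[
F_j=X^{T_j},\qquad U_j=F_j\setminus\{x\},\qquad
c_x=\frac{e_xX}{e_xF_1\cdots e_xF_m}.
\]
The ratio $c_x$ is the one which occurs in Brion's criterion \cite[Theorem 18]{Br98}.

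\begin{theorem}\label{thm:main}
Suppose that $U$ is $p$-smooth. Then $X$ is $p$-smooth if and only if every $F_j$ is $p$-smooth and $c_x$ is a rational number with $v_p(c_x)=0$.
\end{theorem}

This is deduced from an exact formula.

\begin{theorem}\label{thm:order}
Suppose that $U$ is $p$-smooth and $X$ is rationally smooth. Then $c_x$ is a rational number with $v_p(c_x)\ge0$, and
\[
\tau_p(U)=p^{v_p(c_x)}\,\tau_p(U_1)\cdots\tau_p(U_m).
\]
\end{theorem}

In fact we determine each cohomology group of $U$ (Theorem \ref{thm:groups}). The question is thereby reduced to the varieties $F_j$, on which $T$ acts through a torus of rank one. The results of \cite{JW} and \cite{GGL} quoted above are recovered in Section \ref{sec:TF}.

When the $F_j$ are curves only a numerical condition remains. The \emph{weight} of a one-dimensional orbit is the character whose kernel is its stabiliser, with the sign that makes it positive on a cocharacter contracting $X$.

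\begin{theorem}\label{thm:curves}
Suppose that $U$ is $p$-smooth and has finitely many one-dimensional orbits, of weights $\chi_1,\dots,\chi_r$. Put $d_x=\chi_1\cdots\chi_r\,e_xX$. Then
\[
X\text{ is $p$-smooth}\iff d_x\in\Q\text{ and }v_p(d_x)=0.
\]
Whenever $d_x\in\Q$, we have $\tau_p(U)=p^{v_p(d_x)}$.
\end{theorem}

For rationally smooth $X$ there is a similar numerical criterion as long as every $F_j$ has dimension at most two (Theorem \ref{thm:surfaces}). It covers the Kleinian singularities of types $D$ and $E$, which are left unexplained in \cite{JW}. The bound two is optimal. In dimension three, equivariant multiplicities and stabilisers no longer determine $p$-smoothness (Section \ref{sec:fake}), so the condition on the $F_j$ in Theorem \ref{thm:main} cannot be expressed in these terms.

We also obtain the following extension of \cite[Corollary 1.3]{JW}.

\begin{corollary}\label{cor:Z}
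If $X$ is $\Z$-smooth and every $F_j$ is smooth, then $X$ is smooth.
\end{corollary}

For slices in Schubert varieties, \cite{GGL} determines the product of the orders of the torsion groups. We give the order of each one, in terms of the roots labelling the Bruhat graph (Theorem \ref{thm:schubert}).

The proofs rest on a version of the Bia\l ynicki-Birula theorem \cite{BB} for $p$-smooth varieties (Theorem \ref{thm:BB}). Attracting sets may be singular, but we show that they have the compactly supported cohomology of affine bundles. Over $\Q$, decompositions of this kind are obtained from purity \cite{Kirwan,Braden}, which is unavailable modulo $p$. We combine Braden's duality \cite{Braden} with a dimension estimate instead, in the way that Mirkovi\'c and Vilonen treat their weight functors \cite{MV}. When $X$ is rationally smooth, the resulting strata of $U$ contribute in disjoint ranges of degrees, as in Tolman's work on Hamiltonian circle actions \cite{Tolman}. The few boundary maps that remain are ratios of equivariant multiplicities.

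\section{Notation}

Varieties are complex and reduced, and carry the classical topology. They need not be normal. The coefficient ring $k$ is a subring of $\Q$, usually the localisation $\Zp$. We write $H_\bullet$ and $H^T_\bullet$ for ordinary and equivariant \emph{Borel--Moore} homology, and $\omega_Y$ for the dualising complex. If $\dim Y=d$, then $H_{2d}(Y)=H^T_{2d}(Y)$ is free on the classes of the $d$-dimensional components of $Y$, and $[Y]$ denotes their sum.

A variety $Y$ is \emph{$k$-smooth} if, for all $y\in Y$, the module $H^\bullet(Y,Y\setminus\{y\})$ is $k$ placed in degree $2\dim_yY$. It is then rationally smooth and unibranch. Its connected components are irreducible, and on a component of dimension $d$ the fundamental class gives $\omega_Y\cong\uk_Y[2d]$. By universal coefficients, $\Zp$-smooth means $p$-smooth.

We keep $X$, $U$, $F_j$, $U_j$ as in the introduction and put $n_j=\dim F_j$. We fix a closed equivariant embedding of $X$ in a representation $V$, with $x=0$, and a cocharacter $\lambda$ which is positive on all weights of $V$. A non-empty closed $T$-stable subset $Z\subset X$ is then the cone on a compact link of real dimension $2\dim Z-1$. Finally, $S=H_T^\bullet(\mathrm{pt})$.

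\section{Equivariant multiplicities}

For $Z$ as above, the localisation theorem says that $H^T_\bullet(\{x\};\Q)\to H^T_\bullet(Z;\Q)$ becomes an isomorphism once the non-zero characters are inverted. The equivariant multiplicity is defined by $[Z]=e_xZ\cdot[x]$. It is non-zero and homogeneous of polynomial degree $-\dim Z$ \cite[\S4]{Br97}. If $Z\to E$ is a finite surjective equivariant map of degree $D$ onto a representation with non-zero weights $\alpha_1,\dots,\alpha_d$, then
\begin{equation}\label{eq:degree}
e_xZ=\frac{D}{\alpha_1\cdots\alpha_d}.
\end{equation}
We will use the following results of Brion \cite[Theorems 1.1 and 1.4]{Br99}.

\begin{theorem}\label{thm:brion}
\begin{enumerate}
\item If a torus acts linearly on a vector space and preserves a rationally smooth subvariety, then its fixed locus in that subvariety is rationally smooth.
\item Suppose that $U$ is rationally smooth. Then $X$ is rationally smooth if and only if every $F_j$ is rationally smooth and $n_1+\dots+n_m=n$.
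\end{enumerate}
\end{theorem}

The next construction is also Brion's \cite[\S5]{Br98}. By graded Noether normalisation, there is a finite surjective equivariant map from $F_j$ onto a representation $E_j$ whose weights are positive on $\lambda$. Extend it to an equivariant map $\varphi_j:X\to E_j$.

\begin{lemma}\label{lem:finite}
The map $\varphi=(\varphi_j):X\to\bigoplus_jE_j$ is finite. In particular $n\le\sum_jn_j$.
\end{lemma}

\begin{proof}
The closed $T$-stable set $Z=\varphi^{-1}(0)$ meets no $U_j$. Hence $T$ has no fixed point on the projective variety $(Z\setminus\{x\})/\lambda(\C^*)$, which must be empty. So $Z=\{x\}$, and the graded Nakayama lemma applies.
\end{proof}

\section{Attracting sets}

In this section $G=\C^*$ acts linearly on a vector space $V^+\oplus V^0\oplus V^-$, with positive, zero and negative weights on the three summands. Let $\Omega\subset V^0$ be Zariski open, and let $Y$ be a closed, $G$-stable, irreducible subvariety of $V^+\times\Omega\times V^-$ of dimension $n$. Let $K$ be a connected component of $Y^G$, of dimension $\ell$. Put
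\[
K^\pm=Y\cap(V^\pm\times K),
\]
and let $\pi_\pm:K^\pm\to K$ be the projections. Thus $K^+$ and $K^-$ are the attracting and repelling sets of $K$.

\begin{theorem}\label{thm:BB}
Suppose that $Y$ is $k$-smooth. Then $K$ is $k$-smooth. All fibres of $\pi_+$ have the same dimension $a$, all fibres of $\pi_-$ have the same dimension $b$, and $a+b+\ell=n$. Moreover
\[
R\pi_{+!}\uk_{K^+}\cong\uk_K[-2a],\qquad R\pi_{-!}\uk_{K^-}\cong\uk_K[-2b].
\]
\end{theorem}

After shrinking $\Omega$ we may assume that $K=Y^G$. By Theorem \ref{thm:brion}(1), $K$ is rationally smooth, hence irreducible and unibranch. Define $a$ and $b$ to be the dimensions of the \emph{general} fibres of $\pi_+$ and $\pi_-$. In the next two lemmas coefficients are rational, and $H_G^\bullet(\mathrm{pt})=\Q[t]$.

\begin{lemma}\label{lem:generic}
Let $W$ be an irreducible closed $G$-stable subset of $K^+$ or $K^-$. Put $W_0=W\cap K$ and $e=\dim W-\dim W_0$. After replacing $\Omega$ by an open subset which meets $W_0$, we have $[W]=q\,t^{-e}[W_0]$ in $H^G_\bullet(W)[t^{-1}]$ for some $q\in\Q^\times$.
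\end{lemma}

\begin{proof}
The projection maps $W$ onto $W_0$. Apply graded Noether normalisation to its generic fibre. After shrinking, we obtain a finite surjective $G$-map $W\to W_0\times E$ over $W_0$, where $E$ is a representation of dimension $e$ without zero weights. Once $t$ is inverted, push-forward along this map is an isomorphism, because both varieties have fixed locus $W_0$. It sends $[W]$ to a positive multiple of $[W_0\times E]$. It sends $[W_0]$ to $[W_0\times E]$ times the product of the weights of $E$.
\end{proof}

\begin{lemma}\label{lem:bound}
Every fibre of $\pi_+$ has dimension at most $n-\ell-b$. Every fibre of $\pi_-$ has dimension at most $n-\ell-a$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\pi_+$. Choose a component $W$ of $K^-$ which dominates $K$ and has dimension $\ell+b$. It contains $K$. By Poincar\'e duality on $Y$, its fundamental class corresponds to a class
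\[
w\in H_G^{2(n-\ell-b)}(Y,Y\setminus W).
\]

We claim that the restriction $w_y\in\Q[t]$ of $w$ to a point $y\in K$ is non-zero. As $K$ is connected, $w_y$ does not depend on $y$, so we may shrink $\Omega$ while proving the claim. By Lemma \ref{lem:generic} it is then enough to show that the class $\kappa\in H_G^\bullet(Y)$ dual to $[K]$ has $\kappa_y\ne0$. Multiplication by $\kappa|_K$ is the composite
\[
H_G^\bullet(K)\cong H^G_\bullet(K)\to H^G_\bullet(Y)\cong H_G^\bullet(Y)\to H_G^\bullet(K),
\]
which becomes bijective when $t$ is inverted. So $\kappa|_K$ is a unit of $H_G^\bullet(K)[t^{-1}]$, and the claim follows.

Now let $y\in K$ be arbitrary and let $Z$ be a component of $\pi_+^{-1}(y)$. Since $Z\cap W=\{y\}$, the cap product with supports gives a class
\[
w\cap[Z]\in H^G_{2\dim Z-2(n-\ell-b)}(\{y\}).
\]
Its image in $H^G_\bullet(Z)$ is $w_y[Z]$, because $Z$ contracts to $y$. This image is non-zero, since $[Z]$ is not a torsion element by Lemma \ref{lem:generic}. But $H_i^G(\{y\})=0$ for $i>0$. Hence $\dim Z\le n-\ell-b$.
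\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BB}]
Put $A=R\pi_{+!}\uk_{K^+}$ and $B=R\pi_{-!}\uk_{K^-}$. Let $g_\pm$ be the inclusions of $K^\pm$. Braden's theorem \cite[Theorem 1 and (1)]{Braden} states that $R\pi_{+!}g_+^*\cong R\pi_{-*}g_-^!$ on equivariant complexes. It holds over $k$, and it applies to $Y$ by push-forward to the smooth variety $V^+\times\Omega\times V^-$. Applied to $\uk_Y\cong\omega_Y[-2n]$ it gives
\begin{equation}\label{eq:braden}
A\cong R\pi_{-*}\omega_{K^-}[-2n]\cong R\sHom(B,\omega_K)[-2n].
\end{equation}

The complex $\omega_K$ lies in degrees $\ge-2\ell$. Over an open subset of $K$ where the fibres of $\pi_-$ have dimension at most $b$, the complex $B$ lies in degrees $\le2b$, and so $A$ lies in degrees $\ge2(n-\ell-b)$. At a general point, $A$ is non-zero in degree $2a$. Thus $a\ge n-\ell-b$, and Lemma \ref{lem:bound} gives $a+b+\ell=n$.

The same lemma now bounds the dimensions of \emph{all} fibres by $a$ and $b$. So on the whole of $K$, the complex $A$ lies both in degrees $\le2a$ and in degrees $\ge2a$. Hence $A=\mathcal A[-2a]$ for a sheaf $\mathcal A$, and by symmetry $B=\mathcal B[-2b]$.

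The stalk $\mathcal A_y=H_c^{2a}(\pi_+^{-1}(y))$ is free, as the fibre has dimension at most $a$. Its rank is the Euler characteristic of the fibre. This equals $1$, because $y$ is the only $G$-fixed point of the fibre. In particular every fibre has dimension exactly $a$.

Let $\iota:K'\to K$ be a dense Zariski open subset on which $\mathcal A$ is locally constant. By \eqref{eq:braden},
\[
H^0(K',\mathcal A)=H_{2(\ell+b)}(\pi_-^{-1}(K'))\ne0,
\]
so the rank one local system $\iota^*\mathcal A$ is constant. As $K$ is unibranch, we have $\mathcal H^{-2\ell}(\omega_K)=\uk_K=\iota_*\uk_{K'}$, where $\iota_*$ is not derived. Taking the lowest cohomology sheaf in \eqref{eq:braden} gives
\[
\mathcal A\cong\sHom(\mathcal B,\iota_*\uk_{K'})\cong\iota_*\sHom(\iota^*\mathcal B,\uk_{K'})\cong\iota_*\iota^*\mathcal A\cong\uk_K.
\]
By symmetry $\mathcal B\cong\uk_K$. Now \eqref{eq:braden} reads $\omega_K\cong\uk_K[2\ell]$, so $K$ is $k$-smooth.
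\end{proof}

\begin{corollary}\label{cor:thom}
In the situation of Theorem \ref{thm:BB}, $K^+$ has dimension $a+\ell$ and has exactly one component of that dimension. The map
\[
H^i(K)\to H_{2(a+\ell)-i}(K^+),\qquad\xi\mapsto\pi_+^*\xi\cap[K^+],
\]
is an isomorphism. If $G$ acts through a torus $T$ which acts linearly and preserves $Y$, the same holds $T$-equivariantly.
\end{corollary}

\begin{proof}
Dualising the theorem gives $R\pi_{+*}\omega_{K^+}\cong\uk_K[2(a+\ell)]$. So $H_{2(a+\ell)}(K^+)$ has rank one, and is generated by $[K^+]$. The morphism $\uk_K[2(a+\ell)]\to R\pi_{+*}\omega_{K^+}$ defined by $[K^+]$ is therefore an isomorphism. The equivariant fundamental class lifts it to an equivariant morphism, which is then an isomorphism too.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:order}}\label{sec:proof}

Throughout this section $U$ is $k$-smooth. Choose a cocharacter $\mu$, and call $\la\mu,\chi\ra/\la\lambda,\chi\ra$ the \emph{slope} of a weight $\chi$ of $V$. We take $\mu$ general enough that weights of equal slope are proportional. The weights of $V^{T_j}$ have a common slope $s_j$, and we number the $T_j$ so that $s_1<\dots<s_m$. Let $\nu_j$ be a cocharacter which is a positive multiple of $\mu-s_j\lambda$. Its fixed locus in $X$ is $F_j$.

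Let $Z_j$ be the closed set of points of $X$ which involve only weights of slope $\ge s_j$, and put $Z_{m+1}=\{x\}$. Taking the limit under $\nu_j$ defines an equivariant morphism
\[
\pi_j:Z_j\to F_j.
\]
If $z\in U$, the part of $z$ of least slope is the limit of $z$ under a cocharacter. It therefore lies in $U$, and hence in some $U_j$. The same holds for the part of greatest slope. It follows that
\[
Z_1=X,\qquad Z_m=F_m,\qquad\pi_j^{-1}(x)=Z_{j+1}.
\]
Put $b_0=0$ and $b_j=n_1+\dots+n_j$. Here is the precise form of Theorem \ref{thm:order}.

\begin{theorem}\label{thm:groups}
Suppose that $U$ is $k$-smooth and $X$ is rationally smooth. Then each $U_j$ is $k$-smooth. The ratios
\[
\gamma_j=\frac{e_xZ_j}{e_xF_j\cdot e_xZ_{j+1}}\qquad(1\le j<m)
\]
are non-zero elements of $k$, with product $c_x$. For $0<i<2n-1$ we have
\[
H^i(U)\cong\begin{cases}
H^{i-2b_{j-1}}(U_j)&\text{if }2b_{j-1}<i<2b_j-1,\\
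0&\text{if }i=2b_j-1,\\
k/(\gamma_j)&\text{if }i=2b_j.
\end{cases}
\]
\end{theorem}

Put $Z_j^\circ=Z_j\setminus Z_{j+1}=\pi_j^{-1}(U_j)$. We apply Theorem \ref{thm:BB} with $G$ acting through $\nu_j$, with $\Omega=V^{T_j}\setminus\{0\}$, and with $Y\subset U$ the open set of points whose component in $V^{T_j}$ is non-zero. The fixed locus is $U_j$ and its attracting set is $Z_j^\circ$. Hence $U_j$ is $k$-smooth, and
\begin{equation}\label{eq:thom}
H_{2n-i}(Z_j^\circ)\cong\bigoplus_KH^{i-2b(K)}(K).
\end{equation}
Here $K$ runs over the components of $U_j$, and $b(K)$ is the dimension of the repelling fibres over $K$.

Let $M_j=X\setminus Z_{j+1}$, so that $M_0=\emptyset$ and $M_m=U$. Then $Z_j^\circ$ is closed in $M_j$ with complement $M_{j-1}$. Poincar\'e duality turns the long exact sequence in Borel--Moore homology into
\begin{equation}\label{eq:les}
\cdots\to H_{2n-i}(Z_j^\circ)\to H^i(M_j)\to H^i(M_{j-1})\to H_{2n-i-1}(Z_j^\circ)\to\cdots
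\end{equation}
Both \eqref{eq:thom} and \eqref{eq:les} also hold equivariantly.

Until the end of the proof of Theorem \ref{thm:groups}, assume that $X$ is rationally smooth. By Theorem \ref{thm:brion}, $b_m=n$ and each $F_j$ is rationally smooth. So $U_j$ is connected. Its cohomology lies in degrees $0,\dots,2n_j-1$ and is $k$ at both ends, since $H^{2n_j-1}(U_j)\cong H_1(U_j)$ is freely generated by a ray of the cone.

\begin{lemma}\label{lem:dim}
We have $b(U_j)=b_{j-1}$. The variety $Z_j$ has dimension $n-b_{j-1}$ and has exactly one component of that dimension.
\end{lemma}

\begin{proof}
The set of points of $Z_j$ at which the fibre of $\pi_j$ has dimension $\ge d$ is closed and $T$-stable. If it is non-empty, it contains $x$. So all fibres of $\pi_j$ have dimension at most $\dim Z_{j+1}$, and $\dim Z_j\le n_j+\dim Z_{j+1}$. By descending induction $\dim Z_{j+1}\le n-b_j$.

Thus the attracting fibres over $U_j$ have dimension at most $n-b_j$. Replacing $\mu$ by $-\mu$ shows that the repelling fibres have dimension at most $b_{j-1}$. By Theorem \ref{thm:BB} the two dimensions add up to $n-n_j$, so both bounds are attained. The last assertion follows from Corollary \ref{cor:thom}, as $\dim Z_{j+1}<\dim Z_j^\circ$.
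\end{proof}

\begin{lemma}\label{lem:boundary}
Let $j<m$ and $a=n-b_j$. The boundary map
\[
\partial:H_{2a+1}(Z_j^\circ)\to H_{2a}(Z_{j+1})
\]
is a map between free $k$-modules of rank one. In suitable bases it is multiplication by $\gamma_j$. In particular $\gamma_j\in k$.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $H^{2n_j-1}(U_j)$, and let $\theta\in H^{2n_j}(F_j,U_j)$ be its coboundary. The boundary of a ray is $\pm[x]$, so we may normalise $\sigma$ by $\theta\cap[F_j]=[x]$ in $H_0(\{x\})$. By Corollary \ref{cor:thom}, the source of $\partial$ is freely generated by $\pi_j^*\sigma\cap[Z_j^\circ]$. By Lemma \ref{lem:dim}, the target is freely generated by $[Z_{j+1}]$. The class $\pi_j^*\theta$ is supported on $Z_{j+1}$, and cap products are compatible with boundary maps. Hence
\[
\pm\,\partial\bigl(\pi_j^*\sigma\cap[Z_j^\circ]\bigr)=\pi_j^*\theta\cap[Z_j]=\gamma\,[Z_{j+1}]
\]
for some $\gamma\in k$.

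To compute $\gamma$ we pass to rational coefficients. As $F_j$ is rationally smooth, $H^\bullet(F_j,U_j;\Q)$ is concentrated in degree $2n_j$. So $\theta$ lifts uniquely to $\theta_T\in H_T^{2n_j}(F_j,U_j;\Q)$. We have
\[
\theta_T\cap[F_j]=[x],\qquad\pi_j^*\theta_T\cap[Z_j]=\gamma\,[Z_{j+1}]
\]
in $H_0^T(\{x\})$ and $H^T_{2a}(Z_{j+1})$, because these groups agree with the non-equivariant ones. Let $\varepsilon$ be the image of $\theta_T$ in $H_T^\bullet(F_j;\Q)=S\otimes\Q$. Pushing the two identities forward to $F_j$ and $Z_j$ gives
\[
\varepsilon\,[F_j]=[x],\qquad\varepsilon\,[Z_j]=\gamma\,[Z_{j+1}].
\]
The first says that $\varepsilon=1/e_xF_j$. The second then says that $\gamma=\gamma_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
The $\gamma_j$ are non-zero because equivariant multiplicities are, and their product telescopes to $c_x$.

By Lemma \ref{lem:dim}, the first term of \eqref{eq:les} is $H^{i-2b_{j-1}}(U_j)$. It vanishes unless $2b_{j-1}\le i\le2b_j-1$. By induction on $j$, it follows that $H^i(M_j)=0$ for $i\ge2b_j$ and that
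\[
H^{2b_j-1}(M_j)\cong H_{2a+1}(Z_j^\circ),\qquad a=n-b_j.
\]
In the sequence relating $M_j$ and $M_{j+1}$, only one connecting map can therefore be non-zero, namely
\[
H^{2b_j-1}(M_j)\to H_{2a}(Z_{j+1}^\circ)=H_{2a}(Z_{j+1}).
\]
By naturality it is the map of Lemma \ref{lem:boundary}. It is injective with cokernel $k/(\gamma_j)$. So $H^i(M_{j+1})$ equals $H^i(M_j)$ for $i<2b_j-1$, is zero for $i=2b_j-1$, is $k/(\gamma_j)$ for $i=2b_j$, and equals $H^{i-2b_j}(U_{j+1})$ for $i>2b_j$. As $M_m=U$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:order}]
Take $k=\Zp$. Theorem \ref{thm:order} follows from Theorem \ref{thm:groups} by multiplying the orders of the torsion subgroups.

Either side of the equivalence in Theorem \ref{thm:main} implies that $X$ is rationally smooth. For the second, note that $c_x$ has polynomial degree $\sum_jn_j-n$ and apply Theorem \ref{thm:brion}(2). So we may assume that $X$ is rationally smooth. Then each $F_j$ is rationally smooth and each $U_j$ is $p$-smooth. Thus $X$ is $p$-smooth if and only if $\tau_p(U)=1$, and $F_j$ is $p$-smooth if and only if $\tau_p(U_j)=1$. All factors in the formula of Theorem \ref{thm:order} are positive integers, and Theorem \ref{thm:main} follows.
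\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
Being smooth with an attractive fixed point, $F_j$ is isomorphic to a representation. So we may take $E_j=F_j$ in Lemma \ref{lem:finite}. As $\sum_jn_j=n$, the finite map $\varphi$ is surjective, and it has degree $c_x$ by \eqref{eq:degree}. Theorem \ref{thm:main} for all $p$ gives $c_x=1$. A finite birational map onto an affine space is an isomorphism.
\end{proof}

\section{Numerical criteria}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Each $F_j$ is a union of closures of one-dimensional orbits, so $n\le m\le r$ by Lemma \ref{lem:finite}. If $d_x$ is constant then $r=n$, by comparing degrees. If $X$ is $p$-smooth, then $m=n$ and each $F_j$ is irreducible by Theorem \ref{thm:brion}, so again $r=n$.

We may therefore assume that $n=m=r$, and that $F_j$ is the closure of the orbit of weight $\chi_j$. Its normalisation is the line of weight $\chi_j$, which maps homeomorphically onto it. So $F_j$ is $\Z$-smooth, $e_xF_j=1/\chi_j$ and $c_x=d_x$. Moreover $X$ is rationally smooth by Theorem \ref{thm:brion}. Now apply Theorems \ref{thm:main} and \ref{thm:order}.
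\end{proof}

Next suppose that $X$ is rationally smooth and that $n_j\le2$ for all $j$. Let $\chi_j$ be the weight of a general orbit in $U_j$. The group $T/\ker\chi_j\cong\C^*$ acts freely on all but finitely many orbits in $U_j$. Let $\kappa_j$ be the product, over these exceptional orbits, of the orders of their stabilisers in this group. Put
\[
d_x=e_xX\cdot\prod_j\kappa_j\chi_j^{n_j}.
\]
If all $n_j=1$, this agrees with the earlier definition.

\begin{theorem}\label{thm:surfaces}
Suppose that $X$ is rationally smooth, that $U$ is $p$-smooth, and that $\dim F_j\le2$ for all $j$. Then $d_x\in\Q$ and $\tau_p(U)=p^{v_p(d_x)}$. In particular, $X$ is $p$-smooth if and only if $v_p(d_x)=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:order} it suffices to show that $\kappa_j\chi_j^{n_j}e_xF_j$ is the order of the torsion subgroup of $H^\bullet(U_j;\Z)$. For a curve both numbers are $1$.

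For a surface this is classical. As $F_j$ is unibranch, we may replace it by its normalisation. By \cite{Pinkham}, its coordinate ring is $\bigoplus_{i\ge0}H^0(C,\mathcal O(\lfloor iD\rfloor))$ for a $\Q$-divisor $D$ on a smooth projective curve $C$. The denominators in $D$ are the orders of the exceptional stabilisers, and $C=\mathbb P^1$ because $F_j$ is rationally smooth. The leading term of the Hilbert series gives $e_xF_j=\deg D/\chi_j^2$. The link is a Seifert manifold over $\mathbb P^1$ with Euler number $-\deg D$. So its only torsion group $H^2$ has order $\kappa_j\deg D$ \cite{NR}.
\end{proof}

\section{Torsion in equivariant cohomology}\label{sec:TF}

We now describe when \eqref{eq:TF} holds, and recover the earlier criteria.

\begin{proposition}\label{prop:TF}
Suppose that $U$ is $p$-smooth.
\begin{enumerate}
\item If there are finitely many one-dimensional orbits, then \eqref{eq:TF} holds if and only if none of their weights is divisible by $p$.
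\item If $X$ is rationally smooth, then \eqref{eq:TF} holds if and only if no $H_T^\bullet(U_j;\Z)$ has $p$-torsion. In that case $\tau_p(U)=p^{v_p(f_x)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $k=\Zp$, and let $T[p]$ be the $p$-torsion subgroup of $T$. We first recall why \eqref{eq:TF} forces $U^{T[p]}=\emptyset$ (compare \cite[\S3]{GGL}). By the localisation theorem, some product of primitive characters vanishes in $H_T^\bullet(U;\Q)$, and hence in $H_T^\bullet(U;k)$. Such a product is non-zero in $H^\bullet(BT[p];\F_p)$, so $T[p]$ cannot fix a point of $U$.

(1) An orbit whose weight is divisible by $p$ is fixed by $T[p]$. Conversely, an orbit of weight $\chi$ has equivariant cohomology $S/(\chi)$. This lies in even degrees, and is torsion-free if $p\nmid\chi$. By \eqref{eq:thom} and \eqref{eq:les}, $H_T^\bullet(U)$ is an iterated extension of even shifts of these modules.

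(2) Let $C=T/T_j$, and let $t$ generate its character group. Then
\[
H_T^\bullet(U_j)\cong H^\bullet(BT_j)\otimes H_C^\bullet(U_j),\qquad H_C^\bullet(U_j;\Q)=\Q[t]/(t^{n_j}).
\]
If all $H_T^\bullet(U_j)$ are torsion-free, they lie in even degrees, and \eqref{eq:TF} follows as in (1).

Conversely, assume \eqref{eq:TF}. The stabilisers of $C$ on $U_j$ then have order prime to $p$. So $H_C^\bullet(U_j)=H^\bullet(U_j/C)$ vanishes above degree $2n_j-2$. We claim that the connecting maps in the equivariant sequence \eqref{eq:les} vanish, and that $H_T^\bullet(M_j)$ is generated over $S$ in degrees $\le2b_j-2$. Indeed, if the latter holds for $j-1$, the connecting map kills the generators for degree reasons, and both assertions follow for $j$. Hence, for $i\le2n_j-2$,
\[
H_C^i(U_j)\subset H_T^{i+2b_{j-1}}(M_j)=H_T^{i+2b_{j-1}}(U).
\]
So $H_C^\bullet(U_j)$ is torsion-free, as required. It is $k$ in degrees $0,2,\dots,2n_j-2$ and zero otherwise.

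By the Gysin sequence, the torsion of $H^\bullet(U_j)$ consists of the cokernels of $t$ between these copies of $k$. So $\tau_p(U_j)$ is the index of $k\,t^{n_j-1}[F_j]$ in $H_2^C(F_j)\cong H_C^{2n_j-2}(U_j)$. The vanishing of $H_C^i(U_j)$ for $i\ge2n_j-1$ gives $H_0^C(F_j)=k[x]$. The map $t:H_2^C(F_j)\to H_0^C(F_j)$ is onto because $H_0(F_j)=0$, so it is bijective. Writing $t^{n_j}[F_j]=q_j[x]$, we find $\tau_p(U_j)=p^{v_p(q_j)}$.

Finally, $e_xX$ is $c_xq_1\cdots q_m\in k$ divided by a product of primitive characters. So $v_p(f_x)=v_p(c_xq_1\cdots q_m)$, and Theorem \ref{thm:order} completes the proof.
\end{proof}

The last assertion of (2) is the formula of \cite{GGL}, and it implies the criterion of \cite{JW}. The proof, together with Theorem \ref{thm:groups}, also shows that under \eqref{eq:TF} the torsion lies in even degrees and is cyclic in each.

\section{The case of Schubert varieties}

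We begin with a local formula for the $\gamma_j$. Let $X$ be rationally smooth with finitely many one-dimensional orbits, so that $m=n$ and $U_j$ is a single orbit, of weight $\chi_j$. Put
\[
\delta_j=\chi_j\cdots\chi_n\,e_xZ_j=\gamma_j\cdots\gamma_{n-1},
\]
so that $\gamma_j=\delta_j/\delta_{j+1}$.

\begin{lemma}\label{lem:local}
Let $u\in U_j$, and let $A=\pi_j^{-1}(u)$ be the set of points attracted to $u$ by $\nu_j$. For the action of $\C^*$ on $A$ through $\nu_j$ we have
\[
e_uA=\frac{\delta_j}{\prod_{i>j}\la\nu_j,\chi_i\ra}\;t^{-(n-j)},
\]
where $t$ is the identity character of $\C^*$.
\end{lemma}

\begin{proof}
In Lemma \ref{lem:finite}, $E_i$ is a line of weight $h_i\chi_i$, where $h_i$ is the degree of $F_i\to E_i$. For $i<j$ the map $\varphi_i$ vanishes on $Z_j$, because $\la\nu_j,\chi_i\ra<0$. So $\varphi$ restricts to a finite map $Z_j\to E=\bigoplus_{i\ge j}E_i$, which is surjective by Lemma \ref{lem:dim}. If $D$ is its degree, then $\delta_j=D/(h_j\cdots h_n)$ by \eqref{eq:degree}.

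On $Z_j$ we have $\varphi_j=\varphi_j\circ\pi_j$. So the preimage of the hyperplane $L=\{\varphi_j(u)\}\times\bigoplus_{i>j}E_i$ consists of $h_j$ disjoint $T$-translates of $A$. The translates of $L$ fill a dense open subset of $E$, so a general point of $L$ has $D$ preimages. Hence $A\to L$ has degree $D/h_j$, and \eqref{eq:degree} gives the result.
\end{proof}

If $u$ is a smooth point of $X$, then $A$ is an affine space, and the lemma becomes
\begin{equation}\label{eq:tolman}
\delta_j=\frac{\prod_{i>j}\la\nu_j,\chi_i\ra}{\text{product of the positive weights of $\nu_j$ on $T_uX$}}.
\end{equation}
Ratios of this shape appear in \cite{Tolman}.

Now let $X_z$ be a Schubert variety in the flag variety of a reductive or Kac--Moody group, with maximal torus $T$ and Bruhat cells $C_y$. We recall some standard facts \cite{KumarBook}. Every fixed point $y\le z$ is attractive, and has a $T$-stable affine neighbourhood which meets only cells $C_{y'}$ with $y'\ge y$. The $T$-stable curves through $y$ are projective lines, one joining $y$ to $sy$ for each reflection $s$ with $sy\le z$. Their weights at $y$ form a set $\Phi(y)$ of real roots. For $x<z$, the neighbourhood of $x$ is equivariantly isomorphic to $C_x\times N$. The slice $N$ contains the one-dimensional orbits joining $x$ to larger elements, and the other roots in $\Phi(x)$ are the weights of $C_x$.

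Real roots are primitive in the root lattice. So for the adjoint torus, Proposition \ref{prop:TF}(1) and Theorem \ref{thm:curves} give the torsion-freeness theorem of \cite{FW} and the criterion \cite[Theorem 1.2]{JW} without parity sheaves. To describe the individual cohomology groups, put
\[
P(y,\nu)=\prod_{\beta\in\Phi(y),\ \la\nu,\beta\ra>0}\la\nu,\beta\ra .
\]

\begin{theorem}\label{thm:schubert}
Suppose that $N$ is rationally smooth of dimension $n$ and that $U=N\setminus\{x\}$ is $p$-smooth. Define $\chi_j$ and $\nu_j$ for $N$ as above, with $\mu$ sufficiently general, and let $y_j$ be the other end of the curve of weight $\chi_j$. Then for $0<j<n$ the group $H^{2j}(U;\Zp)$ is cyclic, and its order is the $p$-part of
\[
\frac{P(x,\nu_j)\,P(y_{j+1},\nu_{j+1})}{P(y_j,\nu_j)\,P(x,\nu_{j+1})}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:groups} it suffices to show that $\delta_j$ and $P(x,\nu_j)/P(y_j,\nu_j)$ have the same valuation. Let $u\in U_j$, and let $\widehat A$ be the set of points of $X_z$ attracted to $u$ by $\nu_j$. Let $d$ be its dimension. The set $\widehat A$ lies in every $T$-stable open set containing $u$, so we can compute $e_u\widehat A$ at either end of the curve.

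In $C_x\times N$, it is the product of $A$ with the sum of the weight spaces of $C_x$ which are positive on $\nu_j$. So $t^de_u\widehat A=\delta_j/P(x,\nu_j)$ by Lemma \ref{lem:local}.

Let $X'$ be the affine neighbourhood of $y_j$, embedded in a representation $V'$. Since $U$ is $p$-smooth, $X_z$ is $p$-smooth along all cells $C_y$ with $y>x$. Hence $X'$ is $p$-smooth. For general $\mu$, the only weights of $V'$ killed by $\nu_j$ are those proportional to $\chi_j$. We may then apply Section \ref{sec:proof} to $X'$, with $\nu_j$ in place of $\mu$ and a general contracting cocharacter in place of $\lambda$. The orbit of $u$ has slope zero, so $\nu_j$ is again the cocharacter attached to it. Lemma \ref{lem:local} gives $t^de_u\widehat A=\delta'/P(y_j,\nu_j)$, where $\delta'$ is a product of some of the numbers $\gamma_i$ of $X'$. These are units of $\Zp$ by Theorem \ref{thm:groups}, because $X'$ is $p$-smooth.
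\end{proof}

\section{Some rationally smooth points}

\subsection{Kleinian singularities}
Consider the singularities $D_l$, $E_6$, $E_7$, $E_8$ with their effective $\C^*$-actions. Their equivariant multiplicities are computed in \cite[\S8.5]{JW}, and $f_x=1$ in each case. The number $d_x$ of Theorem \ref{thm:surfaces} is the index of connection, as it should be:
\[
\begin{array}{c|cccc}
&D_l&E_6&E_7&E_8\\\hline
t^2e_xX&1/(l-2)&1/6&1/12&1/30\\
\text{stabiliser orders}&2,2,l-2&2,3,3&2,3,4&2,3,5\\
d_x&4&3&2&1
\end{array}
\]

\subsection{Other quotient singularities}
Let $\Gamma\subset SL_2(\C)$ be finite and $m\ge2$. Let $X=(\C^2)^m/\Gamma$, with $T=(\C^*)^m$ scaling the factors. Then $e_xZ_j=1/(|\Gamma|\,t_j^2\cdots t_m^2)$. So $f_x=1$, while $\gamma_j=|\Gamma|$. Theorem \ref{thm:groups} gives $H^{4j}(U;\Z)=\Z/|\Gamma|$ for $0<j<m$, in agreement with the periodic cohomology of $\Gamma$. For the binary icosahedral group the $F_j$ are $\Z$-smooth, and the bad primes $2,3,5$ are detected by $c_x=120^{m-1}$ alone.

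The numerator $f_x$ can also give the wrong answer when there are finitely many one-dimensional orbits. Let $X$ be the quotient of $\C^3$ by the scalar $p$-th roots of unity. Let $(\C^*)^2$ act on $\C^3$ with weights $\alpha_1=(1,1)$, $\alpha_2=(2,1)$, $\alpha_3=(1,2)$. The action on $X$ is effective and $e_xX=1/(p\,\alpha_1\alpha_2\alpha_3)$, so $f_x=1$. The three one-dimensional orbits have weights $p\alpha_i$. Thus $d_x=p^2$, which is the order of the torsion in the cohomology of the lens space.

\subsection{A non-isolated singularity}
Let $X\subset\C^4$ be given by $y^2+z^3+uv^2=0$. Let a torus of rank two act with weights $3\chi$, $2\chi$, $6\chi-2\beta$, $\beta$ on $y,z,u,v$, where $\chi,\beta$ is a basis of characters. The one-dimensional orbits have weights $\chi$, $6\chi-2\beta$, $\beta$, and $d_x=1$. The singular locus of $U$ is the punctured $u$-axis, with transversal type $A_2$. So $U$ is $p$-smooth for $p\ne3$, and by Theorem \ref{thm:curves} so is $X$. For $p=2$ condition \eqref{eq:TF} fails. For $p=3$ the example shows that the hypothesis on $U$ is needed.

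\subsection{The minimal nilpotent orbit in type $G_2$}
Let $X$ be its closure, acted on by the product of a maximal torus and the scalars. The one-dimensional orbits are the punctured long root lines. Let $\lambda$ be the scaling cocharacter, and let $\mu$ take the values $1$ and $2$ on the short and long simple roots. The slopes $s_j$ are $-7,-5,-2,2,5,7$. On the line of the root $\alpha$, the non-zero weights of $\nu_j$ on the tangent space are the $\la\mu,\beta\ra$, where $\beta$ runs over the five roots with $\la\alpha^\vee,\beta\ra<0$. Formula \eqref{eq:tolman} gives
\[
(\delta_1,\dots,\delta_6)=\Bigl(\frac{15120}{840},\frac{2520}{140},\frac{252}{42},\frac{15}{5},\frac22,1\Bigr)=(18,18,6,3,1,1).
\]
So $H^2,H^4,\dots,H^{10}$ of $U$ are cyclic of orders $1,3,2,3,1$. This agrees with Juteau's calculation \cite{Juteau}.

\subsection{Fake projective planes}\label{sec:fake}
Let $\Sigma$ be a smooth projective surface with the Betti numbers of $\mathbb P^2$ whose first integral homology group is non-zero; see \cite{PY} for such surfaces. Let $p$ divide the order of this finite group. By Poincar\'e duality and the Lefschetz theorem on $(1,1)$-classes, $\Sigma$ carries an ample line bundle $L$ with $L^2=1$. Put
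\[
X=\operatorname{Spec}\bigoplus_{i\ge0}H^0(\Sigma,L^i).
\]
Then $U$ is a principal $\C^*$-bundle over $\Sigma$, the cone $X$ is rationally smooth by the Gysin sequence, and $e_xX=1/t^3$. So $X$ has the same equivariant multiplicity and the same stabilisers as $\C^3$ with the scalar action. But $\pi_1(U)$ surjects onto $\pi_1(\Sigma)$, so $H^1(U;\F_p)\ne0$ and $X$ is not $p$-smooth. Hence Theorem \ref{thm:surfaces} does not extend to fixed loci of dimension three.

\end{document}
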